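\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}

\DeclareMathOperator{\RGB}{RGB}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\init}{in}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Toric ideals of graphs beyond the gap-free case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Al\`i proved that every ordering of the vertices of a gap-free graph induces a lexicographic order for which the toric ideal of the graph has a squarefree initial ideal. We determine all connected graphs with this property by means of a condition on vertex covers of disjoint odd cycles. Moreover, we find squarefree lexicographic initial ideals for further classes, including all chordal graphs with a normal edge ring. Finally, we show that normality alone does not even guarantee a nonregular unimodular triangulation: there is a graph on $13$ vertices whose edge polytope is normal and has no unimodular triangulation at all.
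\end{abstract}

\maketitle

\section{Introduction}
Graphs provide a rich supply of toric varieties whose algebraic properties can be read off from a picture; see the books by Sturmfels \cite{Sturmfels} and by Herzog and Hibi \cite{HerzogHibi}. A finite simple graph $G$ gives rise to three closely related objects:
\begin{itemize}
\item the \emph{edge ring} $K[G]$, generated over a field $K$ by the monomials $x_ix_j$ with $\{i,j\}\in E(G)$;
\item the \emph{toric ideal} $I_G$ of relations among these monomials;
\item the \emph{edge polytope} $P_G$, the convex hull of their exponent vectors.
\end{itemize}
The ideal $I_G$ has a squarefree initial ideal exactly when $P_G$ has a regular unimodular triangulation, and in this case $K[G]$ is normal. For connected $G$, normality means that any two disjoint odd cycles are joined by an edge, as shown by Ohsugi and Hibi \cite{OHPolytopes} and by Simis, Vasconcelos and Villarreal \cite{SVV}. This \emph{odd cycle condition} does not imply the existence of a squarefree initial ideal: the first counterexample is in \cite{OHStar}, and more are in \cite{OhsugiFamily, Smallest}. Ohsugi \cite{OhsugiCriterion} showed that such an initial ideal exists if and only if one can choose a linear inequality for each pair of disjoint odd cycles so that the resulting system is solvable. Hamano \cite{Hamano} derived from this some numerical sufficient conditions.

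A structural sufficient condition was found by D'Al\`i \cite[Theorem 3.9]{DAli}. A graph is \emph{gap-free} if any two disjoint edges are joined by an edge. Every ordering of the vertices induces a certain lexicographic order, which we call $\tau_{\min}$. D'Al\`i proved that if $G$ is gap-free, then $\init_{\tau_{\min}}(I_G)$ is squarefree whatever the ordering of the vertices, and the reduced Gr\"obner basis consists of circuits.

Our first goal is to replace gap-freeness by the weakest possible hypothesis. In Theorem \ref{main} we prove that, for connected $G$, the same conclusion holds \emph{if and only if} the following is true:
\begin{quote}
whenever $C$ and $C'$ are disjoint odd cycles, every minimum vertex cover of $C$ is joined by an edge to every vertex cover of $C'$.
\end{quote}
This class is much larger than that of gap-free graphs. For instance, it contains every graph obtained from a bipartite graph by turning an arbitrary set of vertices into a clique. The proof rests on a combinatorial description of all lexicographic orders giving a squarefree initial ideal (Lemma \ref{criterion}), a lexicographic counterpart of Ohsugi's criterion. The same lemma produces other classes (Theorems \ref{maxthm} and \ref{clique}) and shows that normality suffices for chordal graphs (Corollary \ref{chordal}). The assertion about circuits turns out to hold for every graph and every term order with a squarefree initial ideal (Proposition \ref{circuitGB}).

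One would like to assume only the odd cycle condition. By \cite{OHStar}, this requires giving up regularity, but after doing so there is reason for hope. Every normal edge polytope has a unimodular \emph{cover} \cite{OHPolytopes}, and the polytope of \cite{OHStar} has a nonregular unimodular triangulation, as found by Firla and Ziegler \cite{FZ}. Does every normal edge polytope have a unimodular triangulation? In Theorem \ref{counter} we show that the answer is no. Normal lattice polytopes without unimodular triangulations are known (see \cite{HPPS}), but we are not aware of an earlier example among edge polytopes. Our graph is assembled from three overlapping copies of the one in \cite{OHStar}, and the proof needs no computer.

\section{Notation and known facts}
Let $G$ be a simple graph on $\{1,\ldots,n\}$ and let $R=K[y_e\mid e\in E(G)]$. We also write $y_{ij}$ for $y_{\{i,j\}}$, and we assign to it the \emph{multidegree} $\mdeg y_{ij}=\mathbf e_i+\mathbf e_j\in\mathbb Z^n$. The ideal $I_G\subseteq R$ is spanned by the differences of monomials having the same multidegree. It is the sum of the toric ideals of the connected components of $G$, which involve disjoint sets of variables, so nothing is lost by considering connected graphs.

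Given a subgraph $H$, we set
\[y_H=\prod_{e\in E(H)}y_e,\qquad \chi_H=\sum_{i\in V(H)}\mathbf e_i.\]
Cycles need not be induced, and \emph{disjoint} always means vertex-disjoint. Vertex covers and independent sets of a cycle refer only to the edges of the cycle, not to its chords.

Let $\tau$ be a term order on $R$. A monomial is \emph{standard} if it does not lie in $\init_\tau(I_G)$. Among the monomials of a given multidegree exactly one is standard, namely the smallest, and divisors of standard monomials are standard. If $u-v$ belongs to the reduced Gr\"obner basis $\RGB_\tau(I_G)$ and $u\succ v$, then $u$ and $v$ are coprime, and $v$ and all proper divisors of $u$ are standard. Following \cite{DAli}, we call $\RGB_\tau(I_G)$ \emph{doubly squarefree} if all of its monomials are squarefree.

\begin{rem}\label{squares}
A monomial ideal is squarefree if and only if it is radical. Hence $\init_\tau(I_G)$ is squarefree if and only if the square of every standard monomial is standard. In this case, whether a monomial is standard depends only on its support.
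\end{rem}

An even closed walk defines a binomial of $I_G$: the product of the variables of the edges in odd position minus the product of those in even position. A \emph{circuit} is an irreducible binomial of $I_G$ with minimal support.

\begin{prop}[\cite{Villarreal}; see also \cite{OHCircuits}]\label{circuits}
The circuits of $I_G$ are the binomials defined by the following walks:
\begin{enumerate}
\item an even cycle;
\item two odd cycles sharing exactly one vertex;
\item a \emph{bow-tie}, that is, two disjoint odd cycles together with a path joining them, the path being traversed once in each direction.
\end{enumerate}
\end{prop}

In cases (a) and (b) both monomials are squarefree. In case (c) the variables of the path have exponent two and those of the cycles have exponent one.

\begin{lemma}[{\cite[Lemma 4.10]{Sturmfels}}]\label{conformal}
Let $u\neq v$ be coprime monomials with $u-v\in I_G$. Then there is a circuit $u'-v'$ with $\supp u'\subseteq\supp u$ and $\supp v'\subseteq\supp v$.
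\end{lemma}

\begin{thm}\label{normal}
Let $G$ be connected.
\begin{enumerate}
\item \emph{(\cite[Proposition 13.15]{Sturmfels})} If $I_G$ has a squarefree initial ideal, then $K[G]$ is normal.
\item \emph{(\cite{OHPolytopes, SVV})} The ring $K[G]$ is normal if and only if any two disjoint odd cycles of $G$ are joined by an edge.
\end{enumerate}
\end{thm}

A triangulation of $P_G$ using its vertices is \emph{unimodular} if the vertices of each maximal simplex form a basis of the lattice generated by the vectors $\mdeg y_e$. If $G$ is connected and not bipartite, this lattice consists of all integer vectors with even coordinate sum, and the definition says that each maximal simplex has normalized volume one.

\section{Results}
We begin with two facts valid for all term orders. The first is an algebraic form of the known principle that disjoint odd cycles are the only source of non-unimodular simplices; compare \cite{OHPolytopes, OhsugiCriterion}.

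\begin{lemma}\label{twocycles}
Suppose that $y_Cy_{C'}\in\init_\tau(I_G)$ for all disjoint odd cycles $C$ and $C'$ of $G$. Then $\init_\tau(I_G)$ is squarefree.
\end{lemma}
\begin{proof}
Let $m$ be standard and let $m'$ be the standard monomial of multidegree $2\mdeg m$. Let $H$ be the graph formed by the edges having odd exponent in $m'$. Every vertex has even degree in $H$. Moreover $|E(H)|$ is even, because the total degree of $m'$ is even.

Suppose that $H$ is not empty. Each of its components has an Euler tour. If such a tour had even length, its two sets of alternate edges would give distinct divisors of $m'$ with the same multidegree. This is impossible, as both are standard. So every component has an odd number of edges. It follows that there are at least two components and that each of them contains an odd cycle. Then some $y_Cy_{C'}$ divides $m'$, against the hypothesis.

Therefore $m'=m_1^2$ for some monomial $m_1$. Since $m_1$ is standard and $\mdeg m_1=\mdeg m$, we get $m'=m^2$. Now apply Remark \ref{squares}.
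\end{proof}

When $K[G]$ is normal, $I_G$ is known to be \emph{generated} by circuits \cite{MBV, OHCircuits}. For Gr\"obner bases we have the following statement, which extends \cite[Remarks 3.8 and 3.10]{DAli}.

\begin{prop}\label{circuitGB}
If $\init_\tau(I_G)$ is squarefree, then $\RGB_\tau(I_G)$ consists of circuits. In those coming from a bow-tie, the path is a single edge $f$ and $y_f^2$ divides the trailing monomial.
\end{prop}
\begin{proof}
Let $u-v\in\RGB_\tau(I_G)$ with $u\succ v$, so that $u$ is squarefree. Take a circuit $u'-v'$ as in Lemma \ref{conformal}. By Remark \ref{squares}, $v'$ is standard, so $u'$ is not. Since the proper divisors of $u$ are standard, $\supp u'=\supp u$. If $u'$ is squarefree, then $u'=u$. In this case $v'$ and $v$ are standard of the same multidegree, so $u-v=u'-v'$ is a circuit.

Assume that $u'$ is not squarefree. Then $u'-v'$ comes from a bow-tie with cycles $C_1,C_2$ and a path $p$ from $z_1\in V(C_1)$ to $z_2\in V(C_2)$. Paint its edges black or red according to whether they occur in $u'$ or in $v'$. At least one edge of $p$ is black. The monomial $u$ is the product of the variables of the black edges, and $v$ is divisible by the product $r$ of the variables of the red ones.

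The two edges of $C_i$ at $z_i$ have the same colour, and the edge of $p$ at $z_i$ has the other colour. If the former were red, the $z_i$-coordinate of $\mdeg u$ would be $1$ and that of $\mdeg v$ at least $2$. Hence they are black. Every other vertex of the bow-tie lies on one edge of each colour. Thus $\mdeg(v/r)=\mathbf e_{z_1}+\mathbf e_{z_2}$, which means that $f=\{z_1,z_2\}$ is an edge of $G$ and $v=ry_f$.

Let $u''$ and $r''$ be the products of the variables of the black and of the red edges of $C_1\cup C_2$. The monomials $u''$ and $r''y_f^2$ are distinct and have the same multidegree. The first is standard, being a proper divisor of $u$. The second is standard, since its support lies in $\supp v$. This is a contradiction.

Finally, if $u-v$ comes from a bow-tie, no edge of its path occurs in the squarefree monomial $u$. Consecutive edges of the path occur in different monomials, so the path has length one.
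\end{proof}

\begin{notat}
Let $C$ be an odd cycle with consecutive vertices $v_0,\ldots,v_{2k}$ and let $e=\{v_{2k},v_0\}$. We set
\[T(C,e)=\{v_0,v_2,\ldots,v_{2k}\}.\]
This is a minimum vertex cover of $C$, and $e$ is the only edge of $C$ contained in it. Every minimum vertex cover of $C$ arises in this way from some edge. For $t\in V(C)$, let $m_{C,t}$ be the monomial of the unique perfect matching of the path $C-t$. Then $\mdeg m_{C,t}=\chi_C-\mathbf e_t$, and
\begin{equation}\label{avoid}
y_e\nmid m_{C,t}\quad\text{for all }t\in T(C,e).
\end{equation}
A lexicographic order on $R$ is determined by a total order on $E(G)$, which we also denote by $\prec$. As in \cite{DAli}, the largest edge of a subgraph is called its \emph{leading edge}.
\end{notat}

The next lemma is our main tool.

\begin{lemma}\label{criterion}
Let $G$ be connected and let $\tau$ be lexicographic. The following conditions are equivalent:
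\begin{enumerate}
\item $\init_\tau(I_G)$ is squarefree;
\item whenever $C$ and $C'$ are disjoint odd cycles and the leading edge $e$ of $C\cup C'$ lies on $C$, there is an edge $f\prec e$ of $G$ with one end in $T(C,e)$ and the other in $T(C,e)\cup V(C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (b). Take $C,C',e$ as in (b), and write $f=\{t,t'\}$ with $t\in T(C,e)$. Consider the monomial
\[
\begin{cases}
(y_f\,m_{C,t}\,m_{C',t'})^2 &\text{if } t'\in V(C'),\\
y_f\,m_{C,t}\,m_{C,t'}\,y_{C'} &\text{if } t'\in T(C,e).
\end{cases}
\]
It has multidegree $2\chi_C+2\chi_{C'}=\mdeg(y_Cy_{C'})$, and by \eqref{avoid} all its variables are smaller than $y_e$. So $y_Cy_{C'}$ is not standard, and (a) follows from Lemma \ref{twocycles}.

Assume (a), and take $C,C',e$ as in (b). By Theorem \ref{normal} some edge $\{z,z'\}$ joins $C$ to $C'$, and $y_{zz'}m_{C,z}m_{C',z'}$ has multidegree $\chi_C+\chi_{C'}$. Let $m$ be the standard monomial of this multidegree. Its edges form a perfect matching of the subgraph induced on $V(C)\cup V(C')$. By Remark \ref{squares}, $m^2$ is standard, so $m^2\preceq y_Cy_{C'}$. The largest variable of $y_Cy_{C'}$ is $y_e$, and it has exponent one. Hence every edge of the matching is smaller than $e$.

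Since $|T(C,e)|>|V(C)\setminus T(C,e)|$, some vertex of $T(C,e)$ is matched to a vertex of $T(C,e)\cup V(C')$. This gives the edge $f$.
\end{proof}

\begin{defin}
Fix a total order on $V(G)$. Order the edges by comparing their smaller ends and, in case of a tie, their larger ends. We denote the resulting lexicographic order on $R$ by $\tau_{\min}$. Comparing larger ends first and then smaller ends defines $\tau_{\max}$.
\end{defin}

The order $\tau_{\min}$ arranges the monomials $x_ix_j$ reverse lexicographically, so it is the order of \cite[Theorem 3.9]{DAli}. The idea of looking at the vertices lying below both ends of the leading edge also comes from that paper.

\begin{thm}\label{main}
For a connected graph $G$, the following conditions are equivalent:
\begin{enumerate}
\item $\init_{\tau_{\min}}(I_G)$ is squarefree for every total order on $V(G)$;
\item whenever $C$ and $C'$ are disjoint odd cycles, $T$ is a minimum vertex cover of $C$ and $T'$ is a vertex cover of $C'$, some edge of $G$ joins $T$ to $T'$.
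\end{enumerate}
If they hold, then $\RGB_{\tau_{\min}}(I_G)$ consists of circuits.
\end{thm}
\begin{proof}
Assume (b) and fix an order on $V(G)$. Let $C,C'$ be disjoint odd cycles whose leading edge $e$ lies on $C$. Let $T'$ be the set of vertices of $C'$ that are smaller than both ends of $e$. Each edge of $C'$ is smaller than $e$ and disjoint from it, so its smaller end lies in $T'$. Thus $T'$ is a vertex cover of $C'$, and some edge $f$ joins $T(C,e)$ to $T'$. As $f$ has an end in $T'$, we have $f\prec e$. Lemma \ref{criterion} now gives (a).

Conversely, suppose that (b) fails for $C$, $C'$, $T=T(C,e)$ and $T'$. Set $L=T\cup(V(C')\setminus T')$. Order $V(G)$ so that the vertices of $L$ are larger than all the others and the ends of $e$ are the two smallest elements of $L$. Then an edge $f$ satisfies $f\succeq e$ if and only if $f\subseteq L$. The only edge of $C\cup C'$ contained in $L$ is $e$, so $e$ is the leading edge of $C\cup C'$.

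An edge with one end in $T$ and the other in $T\cup V(C')$ does not meet $T'$. It is therefore contained in $L$ and is not smaller than $e$. By Lemma \ref{criterion}, (a) fails.

The last assertion follows from Proposition \ref{circuitGB}.
\end{proof}

As a special case we obtain D'Al\`i's theorem.

\begin{cor}[{\cite[Theorem 3.9]{DAli}}]
If $G$ is gap-free, then $\init_{\tau_{\min}}(I_G)$ is squarefree for every total order on $V(G)$.
\end{cor}
\begin{proof}
After isolated vertices are removed, $G$ is connected. A vertex cover of an odd cycle contains both ends of some edge, since otherwise the cycle would be bipartite. So $T$ and $T'$ contain disjoint edges, and these are joined.
\end{proof}

\begin{rem}
Let $G$ be obtained from any bipartite graph by adding all missing edges inside a set $S$ of vertices. Every odd cycle has an edge inside $S$, so each of its vertex covers meets $S$. Hence condition (b) of Theorem \ref{main} holds. Such graphs can contain arbitrarily many disjoint odd cycles together with arbitrarily large induced matchings and arbitrarily long induced cycles.
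\end{rem}

\begin{rem}
Lexicographic orders cannot be replaced by reverse lexicographic ones, even for gap-free graphs. The complement $G$ of the Petersen graph is gap-free. Take any reverse lexicographic order, and let $y_e$ be its smallest variable. The ends of $e$ have a common neighbour $t$ in $G$, with which they form a triangle $C$. The three non-neighbours of $t$ form a triangle $C'$ disjoint from $C$.

The standard monomial $m$ of multidegree $\chi_C+\chi_{C'}$ is a perfect matching, which must pair $t$ with an end of $e$. So $y_e\nmid m$, and $m^2\succ y_Cy_{C'}$. Thus $m^2$ is not standard and the initial ideal is not squarefree.
\end{rem}

Other orders lead to other classes of graphs.

\begin{thm}\label{maxthm}
For a connected graph $G$, the following conditions are equivalent:
\begin{enumerate}
\item $\init_{\tau_{\max}}(I_G)$ is squarefree for every total order on $V(G)$;
\item whenever $C$ and $C'$ are disjoint odd cycles, every maximum independent set of $C$ has a neighbour on $C'$.
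\end{enumerate}
In particular, (a) holds if the non-neighbours of each vertex induce a bipartite graph.
\end{thm}
\begin{proof}
Assume (b), and let the leading edge $e$ of $C\cup C'$ lie on $C$. Then $e$ contains the largest vertex $v$ of $C\cup C'$, and $T(C,e)\setminus\{v\}$ is a maximum independent set of $C$. An edge joining this set to $C'$ avoids $v$ and is therefore smaller than $e$. So (a) follows from Lemma \ref{criterion}.

Suppose that (b) fails, and choose a counterexample with $C$ as short as possible. Label the vertices of $C$ consecutively so that the independent set is $J=\{v_0,v_2,\ldots,v_{2k-2}\}$. No edge of $G$ lies inside $J$. Indeed, an edge $\{v_{2i},v_{2j}\}$ with $i<j$ would close a shorter odd cycle on $v_{2i},\ldots,v_{2j}$, having a maximum independent set contained in $J$.

Order $V(G)$ so that $v_{2k}$ is largest, $v_{2k-1}$ is smallest and $v_0$ is second smallest. Then $e=\{v_{2k},v_0\}$ is the leading edge of $C\cup C'$. Any edge from $T(C,e)=J\cup\{v_{2k}\}$ to $T(C,e)\cup V(C')$ contains $v_{2k}$ and avoids $v_{2k-1}$, so it is not smaller than $e$. By Lemma \ref{criterion}, (a) fails.

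Under the hypothesis of the last sentence, every vertex of $C$ has a neighbour on $C'$, so (b) holds.
\end{proof}

\begin{thm}\label{clique}
Let $G$ be a connected graph having a clique $S$ such that $G-S$ is bipartite. Then $I_G$ has a squarefree lexicographic initial ideal.
\end{thm}
\begin{proof}
Call an edge \emph{mixed} if it has exactly one end in $S$. Choose an edge order in which the mixed edges are larger than all the others and the edges inside $S$ are compared as in $\tau_{\min}$. Let $C,C'$ be disjoint odd cycles whose leading edge $e$ lies on $C$. Both cycles meet $S$.

If $e$ is mixed, its end in $S$ belongs to $T(C,e)$. It is joined to a vertex of $V(C')\cap S$ by an edge which is not mixed, hence is smaller than $e$. If $e$ is not mixed, then no edge of $C\cup C'$ is mixed, and both cycles lie inside $S$. The required edge is then provided by Theorem \ref{main} and Lemma \ref{criterion}, applied to the complete graph on $S$. So condition (b) of Lemma \ref{criterion} holds for $G$.
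\end{proof}

\begin{cor}\label{chordal}
Let $G$ be a connected chordal graph. Then $K[G]$ is normal if and only if $I_G$ has a squarefree lexicographic initial ideal.
\end{cor}
\begin{proof}
One direction is Theorem \ref{normal}(a). For the other, it suffices to find a clique as in Theorem \ref{clique}. Its existence is a special case of a result of Hell, Klein, Nogueira and Protti \cite{HKNP}; here is the argument.

Represent $G$ as the intersection graph of subtrees of a tree \cite{Gavril}. To each triangle attach the union of the subtrees of its vertices, which is again a subtree. By Theorem \ref{normal}(b) these unions intersect pairwise, so by the Helly property they have a common node. The vertices whose subtrees contain that node form a clique $S$ meeting every triangle. Then $G-S$ is chordal and triangle-free, hence a forest.
\end{proof}

Asking for two edges instead of one gives control of the trailing monomials as well.

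\begin{prop}\label{doubly}
Let $G$ be connected and let $\tau$ be lexicographic. Suppose that for all $C,C',e$ as in Lemma \ref{criterion}(b), at least two edges smaller than $e$ join $T(C,e)$ to $C'$. Then $\RGB_\tau(I_G)$ is doubly squarefree.
\end{prop}
\begin{proof}
The initial ideal is squarefree by Lemma \ref{criterion}. By Proposition \ref{circuitGB}, we only have to exclude elements $u-v$ with $u\succ v$,
\[v=y_f^2m_{C,z}m_{C',z'},\qquad u=y_Cy_{C'}/(m_{C,z}m_{C',z'}),\]
where $f=\{z,z'\}$ joins the disjoint odd cycles $C$ and $C'$. The largest variable of $u-v$ divides $u$. It therefore corresponds to the leading edge $e$ of $C\cup C'$, say on $C$, and $f\prec e$.

Choose an edge $g=\{t,t'\}\neq f$ with $g\prec e$, $t\in T(C,e)$ and $t'\in V(C')$. The monomial $w=y_fy_gm_{C,t}m_{C',t'}$ has the multidegree of $u$, and $w\prec u$ by \eqref{avoid}. The squarefree monomials $m_{C,t}m_{C',t'}$ and $m_{C,z}m_{C',z'}$ are distinct and have equal degree. So some variable of the first does not divide the second, and hence divides $u$. Cancelling it from $u$ and $w$ shows that a proper divisor of $u$ is not standard, a contradiction.
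\end{proof}

\begin{rem}
Proposition \ref{doubly} applies to $\tau_{\min}$ whenever the sets $T,T'$ in Theorem \ref{main}(b) are always joined by at least two edges. It also applies when, for each $e$, the edges $\preceq e$ form a gap-free graph, since then $e$ is joined to every edge of $C'$ by a smaller edge. The latter case is \cite[Theorem 3.6]{DAli}. We do not know whether every gap-free graph has a doubly squarefree reduced Gr\"obner basis.
\end{rem}

We now turn to triangulations that need not be regular. Let $\Omega$ be the graph with the $13$ vertices $c$ and $a_i,b_i,p_i,q_i$ ($i=1,2,3$), whose $21$ edges are those of the seven triangles
\[Z=\{a_1,a_2,a_3\},\qquad A_i=\{a_i,b_i,q_i\},\qquad B_i=\{b_i,c,p_i\}\qquad(i=1,2,3).\]
Deleting $b_i,p_i,q_i$ for any one index $i$ leaves a pentagon with a triangle on each side, which is the graph of \cite{OHStar}.

\begin{center}
\begin{tikzpicture}[scale=0.95,every node/.style={circle,draw,inner sep=1pt,minimum size=17pt,font=\small}]
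\node (a1) at (0,1.8) {$a_1$};
\node (a2) at (0.9,0) {$a_2$};
\node (a3) at (0,-1.8) {$a_3$};
\node (b1) at (3.2,1.8) {$b_1$};
\node (b2) at (3.2,0) {$b_2$};
\node (b3) at (3.2,-1.8) {$b_3$};
\node (q1) at (1.6,2.6) {$q_1$};
\node (q2) at (2.05,0.8) {$q_2$};
\node (q3) at (1.6,-2.6) {$q_3$};
\node (p1) at (5.8,1.8) {$p_1$};
\node (p2) at (4.2,0.65) {$p_2$};
\node (p3) at (5.8,-1.8) {$p_3$};
\node (c) at (7.2,0) {$c$};
\draw (a1)--(a2)--(a3)--(a1);
\foreach \i in {1,2,3}{
 \draw (a\i)--(b\i)--(q\i)--(a\i);
 \draw (b\i)--(c)--(p\i)--(b\i);}
\end{tikzpicture}
\end{center}

\begin{thm}\label{counter}
The ring $K[\Omega]$ is normal, but the $12$-dimensional $(0,1)$-polytope $P_\Omega$ has no unimodular triangulation.
\end{thm}
\begin{proof}
\emph{Normality.} The only cycles of $\Omega-c$ are $Z,A_1,A_2,A_3$. Consider two disjoint odd cycles. If both avoid $c$, they are $A_i$ and $A_j$, which are joined by $\{a_i,a_j\}$. Otherwise one of them passes through $c$, and hence through some $b_j$. The other is then either some $A_i$, joined to the first by $\{b_i,c\}$, or $Z$, joined to the first by $\{a_j,b_j\}$. So $K[\Omega]$ is normal by Theorem \ref{normal}(b).

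\smallskip
\emph{Admissible monomials.} Suppose that $\Delta$ is a unimodular triangulation of $P_\Omega$. Call a monomial \emph{admissible} if its support corresponds to a face of $\Delta$. This property depends only on the support and passes to divisors.

Each point of the cone over $P_\Omega$ is, in exactly one way, a nonnegative real combination of the vectors $\mdeg y_e$ supported on a face of $\Delta$. If the point is the multidegree of a monomial, the coefficients are integers by unimodularity. Hence \emph{among the monomials of any given multidegree, exactly one is admissible}.

Let $D_1=\{u,r,r'\}$ and $D_2=\{u,v,w\}$ be triangles sharing only $u$, whose five vertices span no further edges. There are exactly two monomials of multidegree $\chi_{D_1}+\chi_{D_2}$, namely
\[y_{ur}y_{ur'}y_{vw}\qquad\text{and}\qquad y_{rr'}y_{uv}y_{uw}.\]
Write $D_1\to D_2$ if the first is admissible, and $D_2\to D_1$ if the second is. Exactly one of the two relations holds.

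\smallskip
\emph{A local rule.} Call $(D_1,D_2,D_3)$ a \emph{chain} if
\[D_1=\{u,r,r'\},\qquad D_2=\{u,v,w\},\qquad D_3=\{v,s,s'\}\]
are triangles on seven distinct vertices that span no further edges. We claim that in a chain one cannot have both $D_1\to D_2$ and $D_3\to D_2$.

Suppose that both hold. Then
\begin{equation}\label{bad1}
y_{rr'}y_{uv}y_{uw}\quad\text{and}\quad y_{ss'}y_{uv}y_{vw}\quad\text{are not admissible.}
\end{equation}
The monomial $y_{rr'}y_{uv}y_{ss'}$ is the only one of its multidegree, so it is admissible. Hence $y_{rr'}y_{uv}^2y_{ss'}$ is admissible too. Comparing multidegrees, we find that
\begin{equation}\label{bad2}
y_{ur}y_{ur'}y_{vs}y_{vs'}\quad\text{is not admissible.}
\end{equation}
Now consider the multidegree
\[3\mathbf e_u+2\mathbf e_v+\mathbf e_w+\mathbf e_r+\mathbf e_{r'}+\mathbf e_s+\mathbf e_{s'}.\]
A monomial of this multidegree contains either $y_{rr'}$ or $y_{ur}y_{ur'}$, and either $y_{ss'}$ or $y_{vs}y_{vs'}$. The choice $y_{rr'}y_{vs}y_{vs'}$ leaves $3\mathbf e_u+\mathbf e_w$, which is not the multidegree of a monomial. Each of the other three choices has a unique completion, giving
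\[y_{rr'}y_{ss'}y_{uv}^2y_{uw},\qquad y_{ur}y_{ur'}y_{ss'}y_{uv}y_{vw},\qquad y_{ur}y_{ur'}y_{vs}y_{vs'}y_{uw}.\]
By \eqref{bad1} and \eqref{bad2}, none of these is admissible. This contradiction proves the claim.

\smallskip
\emph{Conclusion.} For all $i\neq j$, the triples
\[(A_i,Z,A_j),\qquad (Z,A_i,B_i),\qquad (A_i,B_i,B_j)\]
are chains in $\Omega$. By the first family, $A_i\to Z$ holds for at most one index $i$. So there are $i\ne j$ with $Z\to A_i$ and $Z\to A_j$. The second family then forces $A_i\to B_i$ and $A_j\to B_j$. The third forces both $B_i\to B_j$ and $B_j\to B_i$, which is impossible.
\end{proof}

\begin{rem}
A triangulation of a polytope restricts to its faces, and induced subgraphs of $G$ give faces of $P_G$. The obstruction therefore persists in every graph containing $\Omega$ as an induced subgraph. Attaching pendant edges to $\Omega$ creates no new cycles, so there are normal edge polytopes without unimodular triangulations in every dimension $d\geq12$. We do not claim that $12$ is the smallest possible dimension.
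\end{rem}

\end{document}
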